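\documentclass[10pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\calR}{\mathcal{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\bt}{\bar t}
\newcommand{\bL}{\bar L}
\newcommand{\ot}{\otimes}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{The heat coefficient $a_4$ of a nonminimal Laplace type operator,\\ computed by hand}
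\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P=-(u\Delta+N^\mu\nabla_\mu+q)$ act on a hermitian bundle over a closed Riemannian manifold, where $u$ is a positive definite endomorphism. Iochum and Masson expressed the local heat coefficients $\calR_2$ and $\calR_4$ of $P$ through universal operators $X_{\alpha,k}$, and needed a dedicated computer program for $\calR_4$. We derive both coefficients by hand. They are time derivatives of Gaussian moments attached to the connection Laplacian, and Wick's rule gives these moments directly. The formula for $\calR_4$ holds for every metric, connection, $u$, $N$ and $q$. It reproduces the lists of Iochum and Masson, with two corrections.
\end{abstract}

\section{An outline of the method}

Let $(M,g)$ be a closed Riemannian manifold of dimension $d$ and $V$ a hermitian vector bundle over $M$ with a connection. We write $\nabla$ for this connection coupled to that of Levi-Civita. Indices $a,b,\dots$ refer to an orthonormal frame and are summed when repeated. We study
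\begin{equation*}
P=-(\nabla_a u\nabla_a+p_a\nabla_a+q)=-(u\Delta+N_a\nabla_a+q),\qquad \Delta=\nabla_a\nabla_a,\qquad N_a=p_a+\nabla_a u,
\end{equation*}
where $u,p_a,q$ take values in $\mathrm{End}(V)$ and $u$ is positive definite. The sections $\calR_r$ of $\mathrm{End}(V)$ are defined by
\begin{equation*}
\Tr\,(a\,e^{-tP})\sim\sum_{r\ge0}t^{(r-d)/2}\int_M\tr\,(a\,\calR_r)\,\mathrm{dvol}_g\qquad (t\downarrow0,\ a\in\Gamma(\mathrm{End}(V))).
\end{equation*}

Iochum and Masson computed $\calR_2$ in \cite{IM1,IM2} and $\calR_4$ in \cite{IM}. They start, like Avramidi and Branson \cite{AB}, from a Volterra series, and push each derivative through all the factors on its right. For $\calR_4$ this creates thousands of terms, which a computer reduces to 180 when $N=0$. On noncommutative tori, van Nuland, Sukochev and Zanin \cite{NSZ} give a compact recursion of the same kind, whose expansion by a program has 1046 terms at order four. Basile and Skvortsov \cite{BS} have recently proposed another general algorithm, based on Fedosov quantization.

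Here no derivative is propagated, and the exponentials of $u$ are never differentiated in space. We treat $(u-1)\Delta$ as a perturbation of $\Delta$ and use
\begin{equation*}
\Delta\,e^{\tau\Delta}=\partial_\tau e^{\tau\Delta}.
\end{equation*}
The second order perturbation thus becomes a multiplication operator followed by a derivative in a time variable (Proposition~\ref{prop}). What is left is a Gaussian moment. Most curvature terms drop out of it because the Gaussian is radial. This gives $\calR_2$ in Theorem~\ref{thm2} and $\calR_4$ in Theorem~\ref{thm4}. Sections~\ref{secN0} and~\ref{secpar}, which these theorems do not depend on, match the result with the lists of \cite{IM}. They agree, except that the block $\calR_{4,2}$ must be corrected and that one commutator in the list for parallel $u$ must include a Ricci term.

The operators $X_{\alpha,k}$ and the variable $N$ are taken from \cite{IM}, but none of its results is used. Computing heat coefficients of minimal operators by Wick contractions in the radial gauge is the worldline method \cite{FHSS,Sch}, and the conjugation by $|g|^{1/4}$ is classical \cite[Ch.~2]{BGV}. A closely related computation is Salcedo's fourth order derivative expansion \cite{Sal}, for a minimal operator with a matrix potential kept to all orders. The step we add to these tools is Proposition~\ref{prop}.

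\medskip
Our only analytic input is Seeley's formula \cite[\S\S1.7--1.8]{Gil}. In any chart and local frame,
\begin{equation*}
\calR_r(x)=\frac{|g|^{-1/2}}{(2\pi)^d}\int\dd\xi\ \frac1{2\pi i}\oint e^{\zeta}\,b_r(x,\xi,\zeta)\,\dd\zeta .
\end{equation*}
Here $\sum_r b_r$ is the inverse of the symbol of $\zeta+P$ for the composition of symbols, $b_r$ is homogeneous of degree $-2-r$ in $(\xi,\zeta^{1/2})$, and the contour surrounds the spectrum of $-|\xi|^2u(x)$.

Fix $x$, take normal coordinates $y$ centred at $x$, and put $\partial^2=\partial_a\partial_a$. Give $y_a$ the \emph{degree} $1$ and $\partial_a$ the degree $-1$. The \emph{weight} of a term in the Taylor series of $P$ is its degree plus $2$, and a product of such terms has the sum of their weights. Then $-P=u(x)\partial^2+\sum_{j\ge1}D_j$, with $D_j$ of weight $j$. The inverse of $\zeta+P$ is the Neumann series in $(\zeta-u(x)\partial^2)^{-1}$ and the $D_j$. By homogeneity, its part of weight $r$ has the symbol $b_r$ at $y=0$. The $\zeta$-integral is an inverse Laplace transform, which turns a product of resolvents into a convolution of exponentials. Hence
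\begin{equation}\label{volterra}
\calR_r(x)=\sum_{k\ge 0}\ \sum_{j_1+\dots+j_k=r}\ \int_{\Sigma_k}\dd\sigma\ \big(e^{\sigma_0u(x)\partial^2}D_{j_1}e^{\sigma_1u(x)\partial^2}\cdots D_{j_k}e^{\sigma_ku(x)\partial^2}\big)(0,0).
\end{equation}
The simplex $\Sigma_k=\{\sigma\in\mathbb R_+^{k+1}:\sum\sigma_i=1\}$ carries the measure $\dd\sigma_1\cdots\dd\sigma_k$, and $(0,0)$ denotes the value of the kernel at the origin.

\section{The universal operators $X_f$}

To times $\tau=(\tau_0,\dots,\tau_k)$ we attach
\begin{equation*}
T=\tau_0+\dots+\tau_k,\qquad t_i=\tau_0+\dots+\tau_{i-1},\qquad \bt_i=T-t_i\qquad(1\le i\le k).
\end{equation*}
A function of $\tau$ is also a function of $(t_1,\dots,t_k,T)$. The derivative $\partial_{\tau_i}$ is always taken with the other $\tau_j$ fixed. In this section $u$ stands for $u(x)=\sum_\lambda\lambda E_\lambda$, with spectral projections $E_\lambda$, and throughout the paper $v=u(x)-1$.

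\begin{definition}
If $f$ is a linear combination of functions $\tau^mT^{-\alpha}$, with $m\in\mathbb N^{k+1}$ and $\alpha\in\mathbb R$, put
\begin{equation}\label{defX}
X_f[b_1\ot\cdots\ot b_k]=\sum_{\lambda_0,\dots,\lambda_k}\Big(\int_{\Sigma_k}f(\sigma_0\lambda_0,\dots,\sigma_k\lambda_k)\,\dd\sigma\Big)\,E_{\lambda_0}b_1E_{\lambda_1}\cdots b_kE_{\lambda_k}.
\end{equation}
The operator $X_{\alpha,k}$ of \cite{IM} is the case $f=T^{-\alpha}$.
\end{definition}

For a subset $\bi=\{i_1<\dots<i_k\}$ of $\{1,\dots,n\}$, let $f_\bi$ be the function $f(t_{i_1},\dots,t_{i_k},T)$ of $n+1$ times. Let $b_\bi$ be the product of $n$ matrices which has $b_l$ in position $i_l$ and $v$ in all other positions.

\begin{lemma}\label{lemX}
i) For $f=\tau^mT^{-\alpha}$,
\begin{equation*}
X_f[b_1\ot\cdots\ot b_k]=m!\;X_{\alpha,k+|m|}[u^{\ot m_0}\ot b_1\ot u^{\ot m_1}\ot\cdots\ot b_k\ot u^{\ot m_k}].
\end{equation*}
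ii) If $\|v\|<1$, we have the absolutely convergent expansion
\begin{equation*}
X_f[b_1\ot\cdots\ot b_k]=\sum_{n\ge k}\ \sum_{\bi}\Big(\int_{\Sigma_n}\Big(\prod_{j\in\{1,\dots,n\}\setminus\bi}\partial_{\tau_j}\Big)f_\bi\Big)\,b_\bi .
\end{equation*}
\end{lemma}

\begin{proof}
Let $n=k+|m|$. Cut $n+1$ times into consecutive blocks of lengths $m_0+1,\dots,m_k+1$, with sums $\sigma_0,\dots,\sigma_k$. For a function $\chi$ of these sums, $\int_{\Sigma_n}\chi=\int_{\Sigma_k}\frac{\sigma^m}{m!}\chi(\sigma)\,\dd\sigma$. On the right of i), the factors $u$ force the eigenvalues to be constant in each block and produce $\lambda^m$. This proves i).

In ii), let $m_0,\dots,m_k$ be the lengths of the runs of $v$ in $b_\bi$. The right side becomes
\begin{equation*}
\sum_m\Big(\int_{\Sigma_k}\frac{\sigma^m}{m!}\,(\partial^mf)(\sigma)\,\dd\sigma\Big)\,v^{m_0}b_1v^{m_1}\cdots b_kv^{m_k}.
\end{equation*}
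This is \eqref{defX} with the integral replaced by its Taylor series at $\lambda=(1,\dots,1)$. The integral is holomorphic on the polydisc $|\lambda_l-1|<1$, where $|\sum\sigma_l\lambda_l-1|<1$, so the series converges to it.
\end{proof}

We state our results in the following notation. A \emph{letter} is a matrix obtained at $x$ from one of $u$, $N_a$, $q$ by covariant derivatives and commutators with curvature matrices. It is \emph{of type $u$} if it is obtained from $u$. The type is a formal label: $N_a$ is not of type $u$. A \emph{pattern} is an expression $c\;b_1\ot\cdots\ot b_k\,|\,Q$, where $k\ge0$, the $b_i$ are letters, $c$ is a polynomial in $\tau$ and $1/T$, and $Q$ is a matrix, omitted when it is $1$.

\begin{definition}
Let $I$ be the set of positions of the letters of type $u$ in a pattern, and $\partial_I=\prod_{i\in I}\partial_{\tau_i}$. We define $\bX$ on sums of patterns by linearity and
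\begin{equation*}
\bX(c\;b_1\ot\cdots\ot b_k\,|\,Q)=X_f[b_1\ot\cdots\ot b_k]\,Q,\qquad f=\partial_I\,(T^{-d/2}c).
\end{equation*}
\end{definition}

For every pattern that will occur in $\calR_r$, the function $f$ is homogeneous of degree $(r-d)/2-k$. It is therefore determined by its restriction $\Pi$ to $T=1$. If $c=\psi/T^{s}$ with $\psi$ a polynomial, the Leibniz rule gives
\begin{equation}\label{Pi}
\Pi=\sum_{I'\subset I}(-1)^{|I'|}\,\big(\tfrac d2+s\big)_{|I'|}\ \partial_{I\setminus I'}\psi,\qquad (\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1).
\end{equation}
By Lemma~\ref{lemX}~i), one passes to the operators of \cite{IM} by making in $\Pi$ the substitution
\begin{equation}\label{dict}
\tau^m\ \longmapsto\ m!\;X_{k+|m|}[u^{\ot m_0}\ot b_1\ot\cdots\ot b_k\ot u^{\ot m_k}],\qquad X_l:=X_{(d-r)/2+l,\;l}.
\end{equation}
Two polynomials which agree on $T=1$ give the same result.

\section{Gaussian brackets and normal coordinates}

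\subsection{Wick's rule}

Let $B$ be a differential operator on $\mathbb R^d$ with polynomial coefficients. Let $B(t)$ be obtained from it by replacing $y_a$ with $y_a(t)=y_a+2t\partial_a$, so that $e^{t\partial^2}B=B(t)e^{t\partial^2}$. Put $\langle B\rangle=(Be^{-|y|^2/4T})(0)$. Moving all exponentials to the right gives
\begin{equation}\label{bracket}
\big(e^{\tau_0\partial^2}B_1e^{\tau_1\partial^2}\cdots B_ke^{\tau_k\partial^2}\big)(0,0)=(4\pi T)^{-d/2}\,\langle B_1(t_1)\cdots B_k(t_k)\rangle .
\end{equation}

\begin{lemma}\label{wick}
The bracket of a product of factors $y_a(t)$ and $\partial_a$ is the sum, over all pairings of the factors, of the product of the values of the pairs. A pair with indices $a,b$ has the value $\frac2T\delta_{ab}$ times one number for each of its members:
\begin{equation*}
\text{left member:}\quad y(t)\mapsto t,\quad \partial\mapsto\tfrac12;\qquad\qquad \text{right member:}\quad y(t)\mapsto\bt=T-t,\quad \partial\mapsto-\tfrac12 .
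\end{equation*}
\end{lemma}

\begin{proof}
With $z=y+2T\partial$ we have $y(t)=(tz+\bt y)/T$ and $\partial=(\frac12z-\frac12y)/T$. Moreover $\langle y_aB\rangle=\langle Bz_a\rangle=0$ and $[z_a,y_b]=2T\delta_{ab}$. So only the $z$-part of the leftmost factor contributes. Commute it to the right end and use induction.
\end{proof}

In particular, $\langle\chi(t)\rangle=\frac{t\bt}T\,\partial^2\chi$ for a quadratic form $\chi(y)$.

\subsection{The connection Laplacian in normal coordinates}

Let $F_{ab}$ be the curvature of $V$ and $J_a=\nabla_bF_{ba}$. Let $R$, $\Ric$, $S$ be the Riemann, Ricci and scalar curvatures, with $S>0$ on spheres. A semicolon denotes \emph{symmetrized} covariant derivatives at $x$. Put
\begin{equation*}
\kappa=\tfrac1{30}\Delta S+\tfrac1{180}\big(|R|^2-|\Ric|^2\big).
\end{equation*}

Trivialize $V$ and $TM$ by parallel transport along the geodesics from $x$. The components of a tensor $b$ then have the Taylor series $\sum_j b^{\langle j\rangle}$, where $b^{\langle j\rangle}=\frac1{j!}b_{;a_1\dots a_j}y_{a_1}\cdots y_{a_j}$. Let $e_a$ be the parallel frame of $TM$. Let $A_a$ and $g^{ab}=\delta_{ab}+h_{ab}$ be the coordinate components of the connection form and of the inverse metric. Put $\omega=\frac14\log|g|$ and $\sR_{ab}=g(R(e_a,y)y,e_b)$, with $R$ taken at $x$. We use the standard expansions (\cite[Ch.~1]{BGV}, \cite{MSV})
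\begin{align}
&h_{ab}\,y_b=0,\qquad A_a\,y_a=0,\label{gauss}\\
&h_{ab}=\tfrac13\sR_{ab}+O(y^3),\qquad e_a=\partial_a+\big(\tfrac12h_{ab}+O(y^4)\big)\partial_b,\qquad A_a=\tfrac12F_{ba}y_b+\tfrac13F_{ba;c}\,y_by_c+O(y^3),\notag\\
&\omega=-\big(\tfrac1{12}\Ric_{ab}+\tfrac1{24}\Ric_{ab;c}\,y_c+\tfrac1{80}\Ric_{ab;ce}\,y_cy_e\big)y_ay_b-\tfrac1{360}\sR_{ab}\sR_{ab}+O(y^5).\notag
\end{align}
We also multiply sections by $e^\omega$. This change of frame is the identity at $x$, so it does not affect $\calR_r(x)$. With $A^a=g^{ab}A_b$, the operators $\Delta$ and $\nabla_a$ on sections become $\partial^2+G$ and $\partial_a+H_a$, where
\begin{align*}
G&=\partial_a\circ h_{ab}\partial_b+\partial_a\circ A^a+A^a\partial_a+A_aA^a+\rho,\qquad \rho=-\partial_a(g^{ab}\partial_b\omega)-g^{ab}\,\partial_a\omega\,\partial_b\omega,\\
H_a&=\tfrac12h_{ab}\partial_b+A_a-\partial_a\omega+(\text{terms of degree}\ge3).
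\end{align*}
Write $G=G_2+G_3+\cdots$ by weight and $H_a=H_a^1+H_a^2+\cdots$ by degree.

\begin{lemma}\label{geom}
The following rules hold inside a bracket \eqref{bracket}.
\begin{itemize}
\item[i)] $G_2=\frac16S+\Omega$, where $\Omega$ gives $0$ as the first or the last factor. If $\gamma$ is a radial function, then $\Omega(y_b\gamma)=(F_{ab}-\frac13\Ric_{ab})\,y_a\gamma$.
\item[ii)] $G_3$ acts as $(\frac16S_{;a}+\frac13J_a)y_a$ if it is the first factor, and as $(\frac16S_{;a}-\frac13J_a)y_a$ if it is the last.
\item[iii)] $H^1_b$ acts as $(\frac12F_{ab}+\frac13\Ric_{ab})y_a$ if it is the first factor, and as $(\frac12F_{ab}+\frac16\Ric_{ab})y_a$ if it is the last.
\item[iv)] $\langle G_4(t)\rangle=\frac{t\bt}T\,(6\kappa+\frac12F_{ab}F_{ab})$ and $\langle H^2_a(t)\rangle=\frac{t\bt}T\,(\frac23J_a+\frac16S_{;a})$.
\end{itemize}
\end{lemma}

\begin{proof}
On the left of \eqref{bracket}, the last factor is applied to a radial function and the first factor is integrated against one. By \eqref{gauss} and an integration by parts, they act as multiplications:
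\begin{equation*}
\begin{array}{lll}
\text{first factor:}& G\to\rho+A_aA^a-\partial_aA^a,\quad& H_b\to A_b-\partial_b\omega-\tfrac12\partial_ah_{ab},\\[2pt]
\text{last factor:}& G\to\rho+A_aA^a+\partial_aA^a,& H_b\to A_b-\partial_b\omega,
\end{array}
\end{equation*}
the rules for $H_b$ being valid up to degree $2$. Using $\nabla_a\Ric_{ab}=\frac12\nabla_bS$, we find, modulo $O(y^2)$,
\begin{equation*}
\rho=-\partial^2\omega=\tfrac16S+\tfrac16S_{;a}y_a,\qquad \partial_aA^a=-\tfrac13J_ay_a,\qquad \partial_ah_{ab}=-\tfrac13\Ric_{ab}\,y_a .
\end{equation*}
Since $\Omega=\frac13\partial_a\circ\sR_{ac}\partial_c+F_{ac}y_a\partial_c$, this gives i), ii), iii) and the value of $\langle H_a^2\rangle$.

For $\langle G_4\rangle$ we need $\partial^2(\rho+A_aA^a+\partial_aA^a)$ at $0$. The fields $A^a$ and $h_{ab}\partial_b\omega$ are tangent to the spheres $|y|=\text{const}$. Their divergences therefore have zero spherical means and do not contribute. The term $A_aA^a$ gives $\frac12F_{ab}F_{ab}$. By the Bianchi identities, the rest is
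\begin{equation*}
-\partial^2\partial^2\omega-\partial^2|\partial\omega|^2=\tfrac15\Delta S+\tfrac1{45}\big(|\Ric|^2+\tfrac32|R|^2\big)-\tfrac1{18}|\Ric|^2=6\kappa.\qedhere
\end{equation*}
\end{proof}

\section{The method: reduction to the connection Laplacian}

Let $\theta_1,\theta_2,\dots$ be commuting indeterminates of degree $-2$. Put
\begin{equation*}
U_i=\theta_i\,(u-1)+N_a\nabla_a+q,\qquad \Gamma_n=\Big\langle U_1(t_1)\cdots U_n(t_n)\,\exp\int_0^TG(s)\,\dd s\Big\rangle,
\end{equation*}
where the exponential is expanded and all factors are arranged by increasing time. Splitting $U=U_i$ by weight gives
\begin{equation}\label{U}
U=\theta v+\sum_{j\ge1}Y_j+N_a(y)H_a,\qquad Y_j=\theta\,u^{\langle j\rangle}+N_a^{\langle j-1\rangle}\partial_a+q^{\langle j-2\rangle}\qquad(q^{\langle-1\rangle}=0).
\end{equation}
The only term of weight $0$ is the constant matrix $\theta v$, which plays no part in Wick's rule. This leads to the next definition. The \emph{$n$-th spread} of a pattern $c\;b_1\ot\cdots\ot b_k\,|\,Q$ is $\sum_\bi c_\bi\,b_\bi\,Q$, in which each $v$ and each letter of type $u$ is multiplied by the $\theta_i$ of its position.

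\begin{proposition}\label{prop}
Assume $\|v\|<1$. Let $\sw$ be a finite sum of patterns whose $n$-th spread is, for every $n$, the part of weight $r$ of $\Gamma_n$. Then $(4\pi)^{d/2}\calR_r(x)=\bX(\sw)$.
\end{proposition}

\begin{proof}
Write each $D_j$ in \eqref{volterra} as a sum of products $bB$ of a constant matrix and a scalar operator. Since $e^{\sigma u(x)\partial^2}=\sum E_\lambda e^{\sigma\lambda\partial^2}$, each term of \eqref{volterra} has the form $X_f[b_1\ot\cdots\ot b_k]$, where $f$ is the function \eqref{bracket}. Expand it by Lemma~\ref{lemX}~ii). As $\partial_\tau e^{\tau\partial^2}=\partial^2e^{\tau\partial^2}$, this replaces $u(x)$ by $1$ in the exponentials and allows $v\partial^2$ as a further factor. So $\calR_r(x)$ is the part of weight $r$ of the Volterra series with free part $\partial^2$ and perturbation
\begin{equation*}
-P-\partial^2=G+\widetilde U,\qquad \widetilde U=(u-1)\Delta+N_a\nabla_a+q .
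\end{equation*}

This series has finitely many terms of given weight and given degree in $v$, and we regroup them. Summing first over the factors $G$ before, between and after the factors $\widetilde U$ gives
\begin{equation*}
\sum_n\int_{\Sigma_n}\big(e^{\tau_0\Delta}\,\widetilde U\,e^{\tau_1\Delta}\cdots\widetilde U\,e^{\tau_n\Delta}\big)(0,0),
\end{equation*}
where $e^{\tau\Delta}$ is the formal series defined by $e^{\tau\Delta}=e^{\tau\partial^2}+\int_0^\tau e^{(\tau-s)\partial^2}Ge^{s\Delta}\,\dd s$. It satisfies $\Delta e^{\tau\Delta}=\partial_\tau e^{\tau\Delta}$ in each weight. Hence the operator $\Delta$ in the $i$-th factor $\widetilde U$ acts as $\partial_{\tau_i}$. By \eqref{bracket}, the integrand is therefore $(4\pi T)^{-d/2}\Gamma_n$, with each $\theta_i$ replaced by $\partial_{\tau_i}$ acting on the whole expression.

Now insert the spread of a pattern. Every position outside $\bi$ carries a derivative, and so does every letter of type $u$. The sum over $n$ and $\bi$ is thus $(4\pi)^{-d/2}$ times the right side of Lemma~\ref{lemX}~ii) for $f=\partial_I(T^{-d/2}c)$, multiplied by $Q$.
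\end{proof}

The hypothesis $\|v\|<1$ costs nothing. Replacing $P$ by $\varepsilon P$ multiplies $\calR_r$ by $\varepsilon^{(r-d)/2}$. It does the same to each term of the formulas below, since letters are linear in $(u,N,q)$ and $f$ has degree $(r-d)/2-k$. We may therefore assume $0<u(x)<2$ in the proofs.

\section{Results on $\calR_0$ and $\calR_2$}

In weight $0$ the only pattern is the constant $1$, so $(4\pi)^{d/2}\calR_0=u^{-d/2}$.

In higher weights it is convenient to group the letters. Inside a group placed in position $i$, the symbols $t,\bt$ mean $t_i,\bt_i$, and $\eta=t\bt/T$. Tensor products are expanded before $\bX$ is applied. Put
\begin{equation*}
L_a=t\,u_{;a}+\tfrac12N_a,\qquad \bL_a=\bt\,u_{;a}-\tfrac12N_a,\qquad W=\eta\,u_{;aa}-\tfrac tT\,N_{a;a}+q .
\end{equation*}

\begin{theorem}\label{thm2}
$\displaystyle(4\pi)^{d/2}\calR_2=\bX\big(\tfrac T6S+W+\tfrac2T\,L_a\ot\bL_a\big)$.
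\end{theorem}

\begin{proof}
Apart from factors $\theta v$, a term of weight $2$ of $\Gamma_n$ consists of $G_2$, of $Y_2$, or of two factors $Y_1$. The first gives $\frac T6S$ by Lemma~\ref{geom}~i). The second gives $W$ by Lemma~\ref{wick}. By the same lemma, $Y_1=\theta u_{;a}y_a+N_a\partial_a$ gives $L_a$ as the left member of a pair and $\bL_a$ as the right member. Apply Proposition~\ref{prop}.
\end{proof}

Computing the polynomials \eqref{Pi}, we obtain
\begin{align*}
&\tfrac16S\,\tau_0+q-\tau_0\,N_{a;a}+\big(\tau_0-\tfrac{d+2}2\tau_0\tau_1\big)\Delta u+(d+2)\big(\tfrac{d+4}2\tau_0\tau_2-\tau_0\big)\,u_{;a}\ot u_{;a}\\
&\qquad+\tfrac{d+2}2\tau_0\;u_{;a}\ot N_a+\big(1-\tfrac{d+2}2\tau_2\big)N_a\ot u_{;a}-\tfrac12N_a\ot N_a .
\end{align*}
Substitute $N_a=p_a+u_{;a}$, use $\tau_0+\tau_2=1-\tau_1$ in the coefficient of $u_{;a}\ot u_{;a}$, and apply \eqref{dict}. The result is \cite[Theorem~5.2]{IM}, with $X_l=X_{d/2+l-1,l}$:
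\begin{align*}
(4\pi)^{d/2}\calR_2={}&\tfrac16S\,X_1[u]+X_1[q]-X_2[u\ot p_{a;a}]-\tfrac{d+2}2X_3[u\ot\Delta u\ot u]-\tfrac{d+1}2X_2[u_{;a}\ot u_{;a}]\\
&+\tfrac{d+2}2X_3[u_{;a}\ot u\ot u_{;a}]+\tfrac{(d+2)(d+4)}2X_4[u\ot u_{;a}\ot u_{;a}\ot u]\\
&+\tfrac12X_2[p_a\ot u_{;a}-u_{;a}\ot p_a-p_a\ot p_a]+\tfrac{d+2}2X_3[u\ot u_{;a}\ot p_a-p_a\ot u_{;a}\ot u].
\end{align*}

\section{Results on $\calR_4$}

\subsection{Computation of $\calR_4$}

We need some more groups of letters:
\begin{align*}
L_{ab}&=t^2u_{;ab}+\tfrac t2(N_{a;b}+N_{b;a}), & \bL_{ab}&=\bt^{\,2}u_{;ab}-\tfrac{\bt}2(N_{a;b}+N_{b;a}),\\
K_{ab}&=t\bt\,u_{;ab}+\tfrac{\bt}2N_{b;a}-\tfrac t2N_{a;b}, & W_a&=\eta\,u_{;abb}-\tfrac tT\,N_{b;ab}+q_{;a},\\
L'_a&=t\,W_a+\tfrac\eta2N_{a;bb}, & \bL'_a&=\bt\,W_a-\tfrac\eta2N_{a;bb},\\
W'&=\eta\,\big(\tfrac\eta2u_{;aabb}-\tfrac tT\,N_{b;aab}+q_{;aa}\big).
\end{align*}
For a matrix $C$, the symbol $\sw\ot\widehat C$ abbreviates $\sw\,|\,C+\sw\ot[C,u]$. In both terms, the coefficients of $\sw$ are the same functions of the $t_i$ and $T$.

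\begin{theorem}\label{thm4}
For every $P$ as above, $(4\pi)^{d/2}\calR_4=\bX(\sw_0+\sw_R+\sw_F)$, where
\begin{align*}
\sw_0={}&W'+W\ot W+\tfrac2T\big(L'_a\ot\bL_a+L_a\ot\bL'_a+W\ot L_a\ot\bL_a+L_a\ot W\ot\bL_a+L_a\ot\bL_a\ot W\big)\\
&+\tfrac4{T^2}\big(\tfrac12L_{ab}\ot\bL_{ab}+L_{ab}\ot\bL_a\ot\bL_b+L_a\ot K_{ab}\ot\bL_b+L_a\ot L_b\ot\bL_{ab}\big)\\
&+\tfrac4{T^2}\big(L_a\ot\bL_a\ot L_b\ot\bL_b+L_a\ot L_b\ot\bL_a\ot\bL_b+L_a\ot L_b\ot\bL_b\ot\bL_a\big),\\[4pt]
\sw_R={}&T^2\big(\kappa+\tfrac1{72}S^2\big)+\tfrac T6S\,\big(W+\tfrac2TL_a\ot\bL_a\big)+\tfrac1{6T}S_{;a}\big(t_1^2\bL_a+\bt_1^{\,2}L_a+t_1\bt_1N_a\big)\\
&+\tfrac1{3T}\Ric_{ab}\big(-2\tau_1L_a\ot\bL_b+2t_1N_a\ot\bL_b+\bt_2L_a\ot N_b+t_1\bt_1N_{b;a}\big),\\[4pt]
\sw_F={}&\tfrac1T\big(2\tau_1L_a\ot\bL_b-t_1N_a\ot\bL_b+\bt_2L_a\ot N_b+t_1\bt_1N_{b;a}\big)\ot\widehat F_{ab}\\
&+\tfrac1T\,(2\tau_1L_a-t_1N_a)\ot\big([F_{ab},u]\ot\bL_b+[F_{ab},\bL_b]\big)\\
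&+\tfrac1{3T}\big(t_1^2\bL_a-\bt_1^{\,2}L_a+2t_1\bt_1N_a\big)\ot\widehat J_a+\tfrac1{3T}\big(t_1^2\,[J_a,u]\ot\bL_a+t_1^2\,[J_a,\bL_a]+\bt_2^{\,2}L_a\ot[J_a,u]\big)\\
&+\tfrac{T^2}{12}\,\big|\,F_{ab}F_{ab}+\big(\tfrac14t_1^2-\tfrac1{6T}t_1^3\big)\big([F_{ab},[F_{ab},u]]+2\,[F_{ab},u]\ot\widehat F_{ab}\big).
\end{align*}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop}, it suffices to list the terms of weight $4$ of $\Gamma_n$. We omit the factors $\theta v$ and number only the remaining positions. By \eqref{U}, the available factors are the $Y_j$, the $G_j$, the term $N_bH_b^1$ of weight $3$, and the term $N_{b;a}y_aH^1_b+N_aH_a^2$ of weight $4$.

\emph{Step 1: terms made of factors $Y_j$ only.} We apply Lemma~\ref{wick}. Within one factor, a pair $yy$ has the value $2\eta$ and a pair $y\partial$ has the value $-t/T$. The factor $Y_1$ gives $L_a$ or $\bL_a$, as before. The factor
\begin{equation*}
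Y_2=\tfrac12\theta\,u_{;ab}\,y_ay_b+N_{b;a}\,y_a\partial_b+q
\end{equation*}
gives $W$ if it is paired with no other factor. Otherwise it gives $L_{ab}$, $K_{ab}$ or $\bL_{ab}$, according as its two partners are both on its right, on either side, or both on its left. After its internal pairing, $Y_3$ becomes $W_ay_a+\eta N_{a;bb}\partial_a$, which gives $L'_a$ or $\bL'_a$. Finally $Y_4$ gives $W'$.

The sequences of weights $(4)$, $(3,1)$, $(1,3)$ thus give one term each. The sequences $(2,2)$, $(2,1,1)$, $(1,2,1)$, $(1,1,2)$ give two each, and $(1,1,1,1)$ gives three. These are the fourteen terms of $\sw_0$. The factor $\frac12$ is there because $L_{ab}\ot\bL_{ab}$ counts each pairing twice.

\emph{Step 2: the other terms.} We use Lemma~\ref{geom}, and write $C(s)$ for a constant matrix $C$ placed at time $s$ in the ordered product.

The factor $G_2$ can occur with $Y_2$ or with two factors $Y_1$. Its part $\Omega$ contributes only between two factors $Y_1$. There it acts on $e^{\tau\partial^2}y_b\gamma$ or $e^{\tau\partial^2}\partial_b\gamma$, with $\gamma$ a Gaussian. Both are $y_b$ times a radial function independent of $b$. We get
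\begin{equation}\label{a}
\tfrac T6S\,\big(W+\tfrac2TL_a\ot\bL_a\big)+\tfrac2T\int_{t_1}^{t_2}L_a\,\big(F_{ab}-\tfrac13\Ric_{ab}\big)(s)\,\bL_b\,\dd s .
\end{equation}
The factor $G_3$ occurs before or after a single $Y_1$, which gives
\begin{equation}\label{b}
\tfrac2T\int_0^{t_1}s\,\big(\tfrac16S_{;a}+\tfrac13J_a\big)(s)\,\bL_a\,\dd s+\tfrac2T\int_{t_1}^T(T-s)\,L_a\,\big(\tfrac16S_{;a}-\tfrac13J_a\big)(s)\,\dd s .
\end{equation}
Two factors $G_2$, and a single $G_4$, give together
\begin{equation}\label{c}
T^2\big(\kappa+\tfrac1{72}S^2\big)+\int_0^T\frac{s(T-s)}{2T}\,(F_{ab}F_{ab})(s)\,\dd s .
\end{equation}
Lastly, $N_bH^1_b$ occurs before or after a single $Y_1$, and $N_{b;a}y_aH^1_b+N_aH_a^2$ occurs alone. They give
\begin{equation}\label{d}
\tfrac{t_1}T\,N_a\big(\tfrac23\Ric_{ab}-F_{ab}\big)\ot\bL_b+\big(\tfrac{\bt_2}T\,L_a\ot N_b+\eta\,N_{b;a}\big)\big(F_{ab}+\tfrac13\Ric_{ab}\big)+\eta\,N_a\big(\tfrac23J_a+\tfrac16S_{;a}\big),
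\end{equation}
where each curvature matrix stands immediately after the letter containing $N$. The Riemannian curvatures commute with all matrices, and their terms in \eqref{a}--\eqref{d} add up to $\sw_R$.

\emph{Step 3: moving $F$ and $J$ to the right end.} For matrices $C,m_1,\dots,m_n$ and numbers $\mu_0,\dots,\mu_n$,
\begin{equation*}
\sum_{i=0}^n\mu_i\;m_1\cdots m_i\,C\,m_{i+1}\cdots m_n=\Big(\sum_{i=0}^n\mu_i\Big)\,m_1\cdots m_n\,C+\sum_{j=1}^n\Big(\sum_{i<j}\mu_i\Big)\,m_1\cdots[C,m_j]\cdots m_n .
\end{equation*}
So the coefficient of a commutator is the total mass of the insertions of $C$ on its left. Note that $[C,v]=[C,u]$.

For $F_{ab}$ in \eqref{a} and \eqref{d}, the mass up to a time $s\in(t_1,t_2]$ is $\frac1T\big(2(s-t_1)L_a-t_1N_a\big)\ot\bL_b$. This gives the second line of $\sw_F$. The mass beyond the last letter gives the first line.

For $J_a$ in \eqref{b} and \eqref{d}, the mass up to time $s$ is $\frac1{3T}s^2\bL_a$ if $s\le t_1$. If $s>t_1$ it is
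\begin{equation*}
\tfrac1{3T}\big(t_1^2\bL_a+2t_1\bt_1N_a-\bt_1^{\,2}L_a+(T-s)^2L_a\big).
\end{equation*}
This gives the third line.

For $F_{ab}F_{ab}$ in \eqref{c}, the mass up to time $s$ is $\frac14s^2-\frac1{6T}s^3$. Write $[F_{ab}F_{ab},u]=[F_{ab},[F_{ab},u]]+2[F_{ab},u]F_{ab}$ and move the last $F_{ab}$ to the right end. This gives the fourth line.
\end{proof}

By \eqref{Pi} and \eqref{dict}, the theorem expresses $\calR_4$ through the operators $X_l=X_{d/2+l-2,l}$. For $u=1$ and $N=0$ it gives the classical value $\kappa+\frac1{72}S^2+\frac16Sq+\frac12q^2+\frac16\Delta q+\frac1{12}F_{ab}F_{ab}$.

\subsection{If $N$ vanishes}\label{secN0}

The main list of \cite[\S7]{IM} is written for $N=0$. Its parts $\calR_{4,0}$, $\calR_{4,2}$, $\calR_{4,3}$, $\calR_{4,4}$ collect the terms with $Q=1$, $F_{ab}$, $J_a$, $F_{ab}F_{ab}$, and $\calR_{4,1}=0$. We now write $u_a,u_{ab}$ for $u_{;a},u_{;ab}$.

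\begin{corollary}\label{cor}
If $N=0$, then $\calR_4=\calR_{4,0}+\calR_{4,2}+\calR_{4,3}+\calR_{4,4}$, where $\calR_{4,0}$, $\calR_{4,3}$, $\calR_{4,4}$ are the expressions printed in \cite{IM} and
\begin{align*}
(4\pi)^{d/2}\calR_{4,2}=\Big(&-d\,X_3[u\ot u_a\ot u_b]+2(d+2)X_4[u\ot u\ot u_a\ot u_b]\\
&+\tfrac{(d+2)(d+4)}2X_5[u\ot u_a\ot u\ot u_b\ot u]\\
&-\tfrac d2X_3\big[u\ot u\ot[F_{ab},u]\big]+(d+2)X_4\big[u\ot u\ot u\ot[F_{ab},u]\big]\Big)F_{ab}.
\end{align*}
\end{corollary}

\begin{proof}
Only a change of notation is needed. The list uses the ordered derivatives $u_b^{(1)}=\nabla_b\Delta u$, $u_b^{(2)}=\nabla_a\nabla_b\nabla_au$ and $u_b^{(3)}=\Delta\nabla_bu$. Their mean is $u_{;aab}$, and the mean of their divergences is $u_{;aabb}$. The Ricci identity and $\nabla_bJ_b=0$ give
\begin{align*}
[F_{ab},u_b]&=u_a^{(1)}-u_a^{(2)}+\Ric_{ab}u_b, & [J_a,u]&=u_a^{(1)}-2u_a^{(2)}+u_a^{(3)}+\Ric_{ab}u_b,\\
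[F_{ab},[F_{ab},u]]&=2\nabla_a\big(u_a^{(2)}-u_a^{(3)}\big), & [J_a,u_a]&=\nabla_a[J_a,u].
\end{align*}
For the words with four letters, use $\bt_2t_3=t_2\bt_3+\tau_2T$ and the tensor $\mathsf G_{abce}=\frac14(\delta_{ab}\delta_{ce}+\delta_{ac}\delta_{be}+\delta_{ae}\delta_{bc})$.

The terms of Theorem~\ref{thm4} with no letter, and those containing $q$, need no rewriting. The other words and their coefficients $c$ fill the two tables below. In the first, $t=t_1$.
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l||l|l}
\text{word}&c&\text{word}&c\\\hline
\nabla_au_a^{(1)}&\frac{t^2}2-\frac{2t^3}{3T}+\frac{t^4}{6T^2}& S\,u_a\ot u_a&\frac13\tau_0\tau_2\\
\nabla_au_a^{(2)}&\frac{t^4}{6T^2}& \Ric_{ab}\,u_a\ot u_b&\frac{\tau_0}{3T}(\tau_0\tau_1-\tau_1^2+2t_2\tau_2)\\
\nabla_au_a^{(3)}&-\frac{t^3}{3T}+\frac{t^4}{6T^2}& u_a^{(2)}\ot u_a&-\frac{2}{3T^2}\tau_0^3\tau_2\\
\Ric_{ab}\,u_{ab}&\frac{t^2}3-\frac{t^3}{3T}& (u_a^{(1)}+u_a^{(3)})\ot u_a&\frac1T\tau_0^2\tau_2-\frac{2}{3T^2}\tau_0^3\tau_2\\
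S_{;a}\,u_a&\frac{tT}6-\frac{t^3}{6T}& \nabla_a\nabla_bu\ot[F_{ab},u]&t^2-\frac{2t^3}{3T}\\
S\,\Delta u&\frac{tT}6-\frac{t^2}6& u_a\ot u_b\ot\widehat F_{ab}&\frac2T\tau_0\tau_1\bt_2\\
u_a\,|\,J_a&-\frac{tT}3+t^2-\frac{2t^3}{3T}& u_a\ot[F_{ab},u]\ot u_b&\frac2T\tau_0\tau_1\tau_3\\
{[F_{ab},u]}\,|\,F_{ab}&\frac{t^2}2-\frac{t^3}{3T}& u_a\ot u_a\ot u_b\ot u_b&\frac4T\tau_0\tau_2\tau_4
\end{array}
\end{equation*}
For the second table, put $c_1=\frac2{3T^2}t_1t_2\bt_2^{\,2}$, $c_2=\frac2T\tau_0\tau_1\tau_2$ and $c_3=\frac1{3T}t_1(t_1\bt_1-\bt_1^{\,2}+\bt_2^{\,2})$. With $\psi=T^2c$, formula \eqref{Pi} takes the form $\Pi=\tau_0\sum_{j=0}^k(-1)^j(\frac d2+2)_j\,\psi_j$, where $\psi_k=\psi/\tau_0$. We also record the other $\psi_j$ on $T=1$.
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\text{word}&c&\psi_0;\ \dots;\ \psi_{k-1}\\\hline
u_a\ot u_a^{(1)}&c_1+c_2+c_3&2+2\tau_2;\ \ \frac23(1+3\tau_2+\bt_1-2\bt_1^{\,2}+6\tau_1\tau_2)\\
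u_a\ot u_a^{(2)}&c_1-c_2-2c_3&-2\tau_0;\ \ \frac23(-2+\bt_1+\bt_1^{\,2}+3\tau_1^2)\\
u_a\ot u_a^{(3)}&c_1+c_3&-2\tau_1;\ \ \frac23(1+3\tau_2-2\bt_1-2\bt_1^{\,2})\\
\Delta u\ot\Delta u&t_1\bt_1t_2\bt_2/T^2&2-\tau_0;\ \ \tau_1+3\tau_2-2\tau_2^2\\
u_{ab}\ot u_{ab}&2t_1^2\bt_2^{\,2}/T^2&0;\ \ 4\tau_0\tau_2\\
u_{ab}\ot u_a\ot u_b&4t_1^2\bt_2\bt_3/T^2&0;\ \ 4\tau_0;\ \ 4\tau_0(\tau_2+3\tau_3)\\
u_a\ot(u_{ab}+\frac12\delta_{ab}\Delta u)\ot u_b&4t_1t_2\bt_2\bt_3/T^2&4;\ \ 4+8\tau_3;\ \ 4(\tau_3+t_2\tau_3+t_2\bt_2)\\
u_a\ot u_b\ot u_{ab}&4t_1t_2\bt_3^{\,2}/T^2&0;\ \ 8\tau_3;\ \ 4\tau_3(\tau_3+2t_2)\\
\Delta u\ot u_a\ot u_a&2t_1\bt_1t_2\bt_3/T^2&2;\ \ 6-2\tau_0-4\tau_2;\ \ 2\bt_1(1-\tau_2)+6t_2\tau_3\\
u_a\ot u_a\ot\Delta u&2t_1\bt_2t_3\bt_3/T^2&2;\ \ 2+4\tau_2+8\tau_3;\ \ 2(\tau_2+3\tau_3+\tau_2\tau_3-\tau_3^2)\\
16\,\mathsf G_{abce}\,u_a\ot u_b\ot u_c\ot u_e&t_1t_2\bt_3\bt_4/T^2&0;\ \ 1;\ \ t_2+\bt_3+2\tau_4;\ \ t_2\bt_3+2t_2\tau_4+\bt_3\tau_4
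\end{array}
\end{equation*}
The two entries with $Q=F_{ab}$ give the stated $\calR_{4,2}$. For each other word, reading \eqref{dict} backwards turns the corresponding block of \cite{IM} into a polynomial, which reduces to $\Pi$ on $\sum\tau_i=1$. For example, the longest block consists of the twenty terms with $\mathsf G_{abce}$. It gives $\psi_0=0$, $\psi_4=t_2\bt_3\tau_4$ and
\begin{align*}
&\psi_1=1+4\tau_0(1-T),\qquad \psi_2=2+3t_2-2\tau_2-\tau_3+\tau_4-4t_2T,\\
&\psi_3=1+t_2-\tau_2-\tau_3-2t_2^2-2t_2\tau_2-t_2\tau_3-\tau_2\tau_4 .
\end{align*}
Putting $T=1$ and $\tau_2=1-t_2-\bt_3$ yields the last row.
\end{proof}

\begin{remark}
The ten terms printed for $\calR_{4,2}$ in \cite{IM} do not add up to the five terms above. A symmetry confirms that they need correcting. If $\nabla$ is unitary and $N=q=0$, then $e^{-tP}u$ is self-adjoint, so $\calR_4u$ is hermitian. Take $g$ flat near $x$ and $A_a=\frac12F_{ba}y_b$, where $F_{12}=-F_{21}$ is constant and the other components vanish. Write $F^2=F_{ab}F_{ab}$.

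Let $u=1+v$ be constant in this frame. To first order in $v$, Corollary~\ref{cor} gives
\begin{equation*}
(4\pi)^{d/2}\calR_4u=\tfrac1{12}F^2+\tfrac{6-d}{48}\,(F^2v+vF^2),
\end{equation*}
which is hermitian. The printed block adds $-\frac{d+4}{120}[F_{ab},v]F_{ab}$, which is not hermitian unless $[F^2,v]=0$. Similarly, for $u=1+y_av_a$ it adds $\frac{(d+4)(d-6)}{360}[v_1,v_2]F_{12}$ to a hermitian expression.
\end{remark}

\subsection{If $u$ is parallel}\label{secpar}

When $\nabla u=0$, all letters of type $u$ in Theorem~\ref{thm4} vanish. Then $L_a=-\bL_a=\frac12N_a$, and $\Pi$ is simply $c$ at $T=1$. Put $N^{(1)}=\nabla_b\Delta N_b$, $N^{(2)}=\nabla_a\nabla_b\nabla_aN_b$ and $N^{(3)}=\Delta\nabla_bN_b$. Their mean is $N_{b;aab}$, and
\begin{equation*}
[J_a,N_a]=N^{(1)}-2N^{(2)}+N^{(3)}+\Ric_{ab}N_{b;a}+\tfrac12S_{;a}N_a,\qquad [F_{ab},N_b]=[\nabla_a,\nabla_b]N_b+\Ric_{ab}N_b .
\end{equation*}
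With $t=t_1$, the terms of $W'+\sw_R+\sw_F$ which contain $N$ become
\begin{align*}
&\tfrac{t^3}3N^{(2)}+\big(\tfrac{t^3}3-\tfrac{t^2}2\big)\big(N^{(1)}+N^{(3)}\big)+\big(\tfrac t3-\tfrac{t^2}2\big)\Ric_{ab}N_{b;a}+\big(\tfrac1{12}-\tfrac{t^2}4\big)S_{;a}N_a-\tfrac t6S\,N_{a;a}\\
&\quad-\tfrac1{12}S\,N_a\ot N_a+\big(\tfrac16-\tfrac{\tau_1}2\big)\Ric_{ab}\,N_a\ot N_b+\tfrac{\tau_0-\tau_1}2\,N_a\ot[\nabla_a,\nabla_b]N_b\\
&\quad+\big(t\bt-\tfrac16\big)N_a\,|\,J_a+t\bt\,N_{b;a}\,|\,F_{ab}+\big(\tfrac12-\tau_1\big)N_a\ot N_b\,|\,F_{ab}.
\end{align*}
The remaining terms need no rewriting. By \eqref{dict}, the sum is the list of \cite[\S7.3]{IM}, provided that the letter printed there as $[F_{ab},N_b]$ is read as $[\nabla_a,\nabla_b]N_b$. The two differ by the Ricci term displayed above.

\section{Conclusion}

The coefficients $\calR_2$ and $\calR_4$ follow from Wick's rule, the radial identities \eqref{gauss} and the exchange of $\Delta$ for a time derivative. The long lists of operators $X_{\alpha,k}$, and the products $(d+4)(d+6)\cdots$ in front of them, arise from expanding $\partial_I(T^{-d/2}c)$ for a few functions $c$ which do not depend on $d$. This accounts for the repeated structures and common factors observed in \cite{IM}. Proposition~\ref{prop} holds in every weight, so the same reduction applies to the higher coefficients.

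\end{document}
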